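\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\zd}{\mathbb{Z}^{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rP}{\widetilde{\mathrm{D}}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\Cinf}{\mathcal{C}_{\infty}}
\newcommand{\Co}{\mathcal{C}_{0}}

\begin{document}

\title{Spectral asymptotics of percolation Laplacians\\ by averaging over cubes}
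\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of M\"uller and Stollmann on the
integrated density of states of Laplacians on bond-percolation graphs in
$\zd$: the Lifshits tails for all bond probabilities, and the van Hove
asymptotics in the whole supercritical phase. Both come with their sharp
two-sided bounds. The proofs work with a spectral projection in infinite
volume. They need no heat-kernel estimate, no isoperimetric or Sobolev
inequality and no finite-volume restriction of the operators.
\end{abstract}

\section{Introduction and summary}

According to Weyl's law, a $d$-dimensional body carries about $E^{d/2}$ modes
of energy below $E$ per unit volume. It is natural to ask how much of this
survives when the body is perforated at random. For bond-percolation graphs in
$\zd$, the answer depends on the boundary condition at the holes. Kirsch and
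M\"uller \cite{KiMu06} settled the subcritical phase, and M\"uller and
Stollmann \cite{MuSt07} the supercritical one; see also the survey
\cite{MuSt11}. It is shown in \cite{MuSt07} that the integrated density of
states of the Dirichlet Laplacian has a \emph{Lifshits tail},
\begin{equation}\label{introD}
  -\ln N_{\rD}(E) \asymp E^{-d/2} \qquad\text{as } E\downarrow 0,
\end{equation}
for every bond probability $p\in\,]0,1[$. The Neumann Laplacian, on the other
hand, retains the \emph{van Hove asymptotics}
\begin{equation}\label{introN}
  N_{\rN}(E)-N_{\rN}(0) \asymp E^{d/2} \qquad\text{as } E\downarrow 0
\end{equation}
of the full lattice whenever $p$ exceeds the percolation threshold $p_c$. Here
$\asymp$ means that the ratio of the two sides stays between positive
constants.

The proof of \eqref{introD} in \cite{MuSt07} combines Neumann bracketing, a
subadditive ergodic theorem and analytic perturbation theory. That of
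\eqref{introN} lies deeper. It adapts Barlow's heat-kernel bounds \cite{Bar04},
invokes those of Mathieu and Remy \cite{MaRe04}, and ends with a Tauberian
argument. Shorter routes to heat-kernel decay have been found since. Pete
\cite{Pet08}, and also Berger, Biskup, Hoffman and Kozma \cite{BBHK08}, obtain
the isoperimetric profile of the percolating cluster from a block
renormalisation, after which the theory of evolving sets applies. Mourrat and
Otto \cite{MoOt16} use anchored Nash inequalities for degenerate conductances,
but leave ordinary percolation aside. Andres, Chen, Slowik and Yin
\cite{ACSY26} extend that method to percolation clusters, taking large-scale
Sobolev inequalities on the cluster as an input.

In this paper we derive both \eqref{introD} and \eqref{introN} by elementary
averaging. Let $\Pi$ be the spectral projection onto the energies in question
and put $\psi_x:=\Pi\delta_x$. The quantity to be estimated is the mean $n$ of
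$\|\psi_0\|^2$. Across an open edge, the mean square increment of $\psi$ is at
most $2En$. So $\psi$ should vary little over a cube whose side is a small
multiple of $E^{-1/2}$. In the Dirichlet case, $\psi$ is also small next to
closed edges. Hence it is small throughout the cube, unless the cube has
unusually few closed edges. In the Neumann case, $\psi_0$ is close to an
average of about $E^{-d/2}$ of the vectors $\psi_x$. Such an average has
squared norm of order at most $E^{d/2}$, because the $\delta_x$ are
orthonormal. The one obstacle is that nearby vertices of the cluster may be
linked only by long detours. We overcome it by letting the cube grow only
until the accumulated cost of these detours reaches a fixed budget. This
stopping rule gives the sharp power of $E$ from moment bounds alone.

The input from percolation theory is the Grimmett--Marstrand theorem
\cite{GrMa90}, in its textbook form for finite slabs, and Kesten's theorem
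\cite{Kes80} for $d=2$. Both are stated in Proposition~\ref{input}. They are
also the starting point of the renormalisation behind the heat-kernel bounds
above, and behind the cluster-size estimate quoted in \cite{MuSt07}. For a new
proof of the Grimmett--Marstrand theorem we refer to \cite{DERST26}.

Several of our ideas have precedents. The map $x\mapsto\psi_x$ is the spectral
embedding of Lyons and Oveis Gharan \cite{LyOG18}, whose treatment of
transitive graphs is the closest model for our argument. Comparing a function
with its averages goes back to the pseudo-Poincar\'e inequalities of
\cite{CoSC93}, and choosing the radius point by point resembles Hedberg's trick
\cite{Hed72}. Functions on the cluster are extended to the lattice in
\cite{ArDa18}, and gradients are weighted by powers of detour lengths in
\cite{LNO15,MoOt16}. The lower bound in \eqref{introN} is a version of
Kr\"oger's plane-wave argument \cite{Kro92}, and the one in \eqref{introD} is
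the usual Lifshits argument, as in \cite{KiMu06}. The proof of
Lemma~\ref{detour} is a standard exploration of shells, cf.\ Sect.~7.4 in
\cite{Gri99}.

Section~\ref{defs} states the results as Theorems~\ref{lifshits}
and~\ref{hove} and records the energy inequality common to both.
Sections~\ref{lifproof} and~\ref{hoveproof} contain their proofs.

\section{Definitions and precise statements}\label{defs}

For $x,y\in\zd$ we write $x\sim y$ if they are nearest neighbours, and we set
$|x|:=\max_i|x_i|$. The edges $\{x,y\}$, $x\sim y$, carry independent variables
$\omega_{xy}\in\{0,1\}$ with $\PP(\omega_{xy}=1)=p\in\,]0,1[$. An edge is
\emph{open} if $\omega_{xy}=1$ and \emph{closed} otherwise. \emph{Clusters} are
the connected components of the graph formed by $\zd$ and the open edges. The
threshold $p_c$ is the infimum of those $p$ for which the cluster of the origin
is infinite with positive probability. Expectation is denoted by $\EE$, and
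$(\delta_x)_{x\in\zd}$ is the canonical basis of $\ell^2(\zd)$.

\begin{defn}
Let $V$ be multiplication by $V(x):=\sum_{y\sim x}(1-\omega_{xy})$. The
\emph{Neumann}, \emph{Pseudo-Dirichlet} and \emph{Dirichlet Laplacians} on
$\ell^2(\zd)$ are
\begin{equation}
  \Delta_{\rN}\varphi(x):=\sum_{y\sim x}\omega_{xy}\bigl(\varphi(x)-\varphi(y)\bigr),
  \qquad \Delta_{\rP}:=\Delta_{\rN}+V,
  \qquad \Delta_{\rD}:=\Delta_{\rN}+2V .
\end{equation}
In short, $\Delta_{\rX}=\Delta_{\rN}+\kappa_{\rX}V$ with $\kappa_{\rX}=0,1,2$
for $\rX=\rN,\rP,\rD$. We write $\Delta_0$ for the Laplacian with all edges
open, so that $0\le\Delta_{\rN}\le\Delta_0$.
\end{defn}

\begin{defn}
For a Borel set $I\subset\mathbb{R}$ let
$\nu_{\rX}(I):=\EE\langle\delta_0,\one_I(\Delta_{\rX})\delta_0\rangle$. The
\emph{integrated density of states} of $\Delta_{\rX}$ is
$N_{\rX}(E):=\nu_{\rX}(]-\infty,E])$.
\end{defn}

\begin{rems}\leavevmode
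\begin{enumerate}
\item These objects agree with those of Defs.~2.1 and~2.3 in \cite{MuSt07}.
\item The spectral edges are related by a symmetry \cite{KiMu06}. Write
$\Delta_{\rX}=2d-A+(\kappa_{\rX}-1)V$, where $A$ is the adjacency operator of
the open edges. Conjugation with $(-1)^{x_1+\dots+x_d}$ changes the sign of $A$
and fixes $V$ and $\delta_0$. It thus maps $\Delta_{\rX}$ to
$4d-\Delta_{\rX'}$, where $\kappa_{\rX'}=2-\kappa_{\rX}$. Hence
$\nu_{\rX}(I)=\nu_{\rX'}(4d-I)$, and all three measures live on $[0,4d]$. In
particular, $N_{\rD}^-(4d):=\lim_{E\uparrow4d}N_{\rD}(E)$ equals
$1-N_{\rN}(0)$, and for $E>0$
\begin{equation}\label{symm}
  1-N_{\rX}(4d-E)=\nu_{\rX'}([0,E[),\qquad
  N_{\rD}^-(4d)-N_{\rD}(4d-E)=\nu_{\rN}(]0,E[).
\end{equation}
\end{enumerate}
\end{rems}

The following statements are Thms.~2.5 and~2.7 in \cite{MuSt07}.

\begin{thm}\label{lifshits}
For all $d\in\mathbb{N}$ and $p\in\,]0,1[$ one has the Lifshits tails
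\begin{align}
  \lim_{E\downarrow0}\frac{\ln|\ln N_{\rX}(E)|}{\ln E}&=-\frac d2
  &&\text{for }\rX\in\{\rP,\rD\},\\
  \lim_{E\uparrow4d}\frac{\ln|\ln[1-N_{\rX}(E)]|}{\ln(4d-E)}&=-\frac d2
  &&\text{for }\rX\in\{\rN,\rP\}.
\end{align}
\end{thm}

\begin{thm}\label{hove}
For all $d\ge2$ and $p\in\,]p_c,1[$ one has the van Hove asymptotics
\begin{equation}
  \lim_{E\downarrow0}\frac{\ln[N_{\rN}(E)-N_{\rN}(0)]}{\ln E}
  =\lim_{E\uparrow4d}\frac{\ln[N_{\rD}^-(4d)-N_{\rD}(E)]}{\ln(4d-E)}=\frac d2 .
\end{equation}
\end{thm}

\begin{rems}\leavevmode
\begin{enumerate}
\item We prove the stronger bounds \eqref{introD} and \eqref{introN} in
Lemmas~\ref{liflemma} and~\ref{hovelemma}. They yield the limits at the lower
edge at once. Those at the upper edge follow from \eqref{symm}, since the
right-hand sides there lie between the measures of the corresponding intervals
closed on the right at $E/2$ and at $E$.
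\item The bounds of order $t^{-d/2}$ on the mean return probability, which are
the input of \cite{MuSt07}, come out as a corollary; see Remark~\ref{heat}. We
do not recover the off-diagonal or almost-sure estimates of \cite{Bar04}.
\end{enumerate}
\end{rems}

For $j\in\mathbb{N}$ and a scalar- or vector-valued function $f$ on $\zd$ we
introduce the cube and the average
\begin{equation}
  Q_j:=\{0,\dots,j-1\}^d,\qquad M_jf:=j^{-d}\sum_{x\in Q_j}f(x).
\end{equation}
Every scalar random field $f$ below is built from $\omega$ by a rule that
commutes with translations. It is therefore stationary, and
$\EE[M_jf]=\EE f(0)$. The energy inequality announced above is

\begin{lem}\label{energy}
Let $\rX\in\{\rN,\rP,\rD\}$, $E>0$ and let $I\subset[0,E]$ be a Borel set. Put
\begin{equation}\label{notation}
  \Pi:=\one_I(\Delta_{\rX}),\quad \psi_x:=\Pi\delta_x,\quad
  n:=\nu_{\rX}(I)=\EE\|\psi_0\|^2,\quad
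  h(x):=\sum_{y\sim x}\omega_{xy}\|\psi_x-\psi_y\|^2 .
\end{equation}
Then $\EE\bigl[h(0)+2\kappa_{\rX}V(0)\|\psi_0\|^2\bigr]\le2En$.
\end{lem}

\begin{proof}
The inequality $\Pi\Delta_{\rX}\le E\,\Pi$ and the formula for
$\Delta_{\rX}\delta_0$ give
\[
  E\|\psi_0\|^2\ge\langle\psi_0,\Pi\Delta_{\rX}\delta_0\rangle
  =\sum_{y\sim0}\omega_{0y}\langle\psi_0,\psi_0-\psi_y\rangle
  +\kappa_{\rX}V(0)\|\psi_0\|^2 .
\]
Translating the $y$-th term by $-y$ shows that the sum has the same mean as
$\sum_{y\sim0}\omega_{0y}\langle\psi_y,\psi_y-\psi_0\rangle$. The two sums add
up to $h(0)$.
\end{proof}

\section{Proof of Theorem~\ref{lifshits}}\label{lifproof}

Both Dirichlet-type boundary conditions are covered simultaneously by

\begin{lem}\label{liflemma}
Let $d\in\mathbb{N}$ and $p\in\,]0,1[$. There are
$\alpha_l,\alpha_u\in\,]0,\infty[$ such that
\begin{equation}
  \exp\{-\alpha_lE^{-d/2}\}\le N_{\rX}(E)\le\exp\{-\alpha_uE^{-d/2}\}
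\end{equation}
for $\rX\in\{\rP,\rD\}$ and all sufficiently small $E>0$.
\end{lem}

\begin{proof}
We use the notation \eqref{notation} with $I=[0,E]$, so that $n=N_{\rX}(E)$.

\emph{Upper bound.} Put $u(x):=\|\psi_x\|\in[0,1]$, and write $\|\cdot\|_{\PP}$
for the norm of $L^2(\PP)$. If $x\sim y$, then
\[
  \bigl(u(x)-u(y)\bigr)^2\le h(x)+V(x)u(x)^2+V(y)u(y)^2 .
\]
Indeed, the first term on the right suffices if the edge is open, and the other
two suffice if it is closed. As $\kappa_{\rX}\ge1$, Lemma~\ref{energy} yields
$\|u(x)-u(y)\|_{\PP}\le\sqrt{2En}$.

Let $v(x)$ be the indicator that the edge from $x$ to $x+(1,0,\dots,0)$ is
closed. These variables are independent with mean $q:=1-p$. Since $v\le V$, the
same lemma gives $\|v(x)u(x)\|_{\PP}\le\sqrt{2En}$. Any $x\in Q_L$ is at most
$d(L-1)$ lattice steps from the origin, so
\[
  \|v(x)u(0)\|_{\PP}\le\|v(x)u(x)\|_{\PP}+\|u(0)-u(x)\|_{\PP}\le dL\sqrt{2En}.
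\]
Squaring and averaging over $Q_L$, we get $\EE[(M_Lv)\,u(0)^2]\le2d^2L^2En$.
We now distinguish whether or not $M_Lv<q/2$, and obtain
\begin{equation}
  n=\EE\,u(0)^2\le\PP(M_Lv<q/2)+\frac2q\,\EE\bigl[(M_Lv)\,u(0)^2\bigr]
  \le\e^{-q^2L^d/2}+\frac{4d^2L^2E}{q}\,n .
\end{equation}
Here we applied Hoeffding's inequality \cite{Hoe63}, by which the average of
$m$ independent Bernoulli variables of mean $q$ is below $q-t$ with probability
at most $\e^{-2t^2m}$. For $L:=\lfloor(q/(8d^2E))^{1/2}\rfloor$ the last term is
at most $n/2$. Thus $n\le2\e^{-q^2L^d/2}$ for small $E$, which is the upper
bound.

\emph{Lower bound.} Now take $L:=\lceil\pi(2d/E)^{1/2}\rceil$. Let $\varphi$ be
the unit vector supported in $Q_L$ and proportional there to
$\prod_i\sin\frac{\pi(x_i+1)}{L+1}$. Then
\[
  \langle\varphi,\Delta_0\varphi\rangle
  =2d\Bigl(1-\cos\frac{\pi}{L+1}\Bigr)\le\frac E2 .
\]
With probability at least $p^{2dL^d}$, all edges with an endpoint in $Q_L$ are
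open. In this case $\Delta_{\rX}\varphi=\Delta_0\varphi$, and
$\Pi\ge1-\Delta_{\rX}/E$ implies
\[
  \frac12\le\langle\varphi,\Pi\varphi\rangle
  =\Bigl\|\sum_{x\in Q_L}\varphi(x)\psi_x\Bigr\|^2\le\sum_{x\in Q_L}\|\psi_x\|^2 .
\]
Taking expectations gives $n\ge\frac12L^{-d}p^{2dL^d}$, which is the lower
bound.
\end{proof}

\section{Proof of Theorem~\ref{hove}}\label{hoveproof}

Throughout this section $d\ge2$ and $p\in\,]p_c,1[$, and all constants depend
on $d$ and $p$ only. Our goal is

\begin{lem}\label{hovelemma}
There are $C_l,C_u\in\,]0,\infty[$ such that
\begin{equation}
  C_lE^{d/2}\le N_{\rN}(E)-N_{\rN}(0)\le C_uE^{d/2}
\end{equation}
for all sufficiently small $E>0$.
\end{lem}

Let $\Co$ be the cluster of the origin and $\Cinf$ the union of all infinite
clusters. Then $\theta:=\PP(0\in\Cinf)>0$, and $\Cinf$ is almost surely
non-empty by the zero-one law. We set $B_r:=\{x\in\zd:|x|\le r\}$. Two vertices
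are \emph{joined in} a set if an open path inside that set connects them.

\begin{defn}
For $x\in\zd$ let $\sigma(x)$ be the vertex of $\Cinf$ closest to $x$ in the
norm $|\cdot|$, with ties broken lexicographically. The \emph{detour radius}
$\rho(x)$ is the least $r\in\mathbb{N}$ such that $\sigma(x)$ and $\sigma(y)$
are joined in $x+B_r$ for all $y$ with $|y-x|\le1$. In particular,
$\rho(x)\ge1$ and $|\sigma(x)-x|\le\rho(x)$.
\end{defn}

All that we need to know about the geometry of the clusters is the next lemma,
which we prove at the end of the section.

\begin{lem}\label{detour}
The random variables $\rho(0)$ and $\#\Co\cdot\one_{\{\#\Co<\infty\}}$ have
finite moments of all orders.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{hovelemma}]
We use the notation \eqref{notation} with $\rX=\rN$ and $I=\,]0,E]$, so that
$n=N_{\rN}(E)-N_{\rN}(0)$.

\emph{Lower bound.} Let $\chi$ be multiplication by the indicator of $\Cinf$.
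It commutes with $\Delta_{\rN}$. It also annihilates the kernel of
$\Delta_{\rN}$, whose elements are square-summable and constant on clusters.
Therefore
\[
  \Pi\ge\chi\Pi=\chi\one_{[0,E]}(\Delta_{\rN})
  \ge\chi(1-\Delta_{\rN}/E)\ge\chi-\Delta_0/E .
\]
The non-negative operator $\EE[\chi\Pi]$ commutes with translations. Hence it
is a Fourier multiplier $\mu\ge0$ on $[-\pi,\pi]^d$, and the last display gives
$\mu(k)\ge\theta-E^{-1}\sum_ik_i^2$ almost everywhere. So $\mu(k)\ge\theta/2$
for $|k|^2\le\theta E/(2d)$. For $E\le1$ we conclude that
\begin{equation}\label{lower}
  n\ge\EE\langle\delta_0,\chi\Pi\delta_0\rangle
  =\int_{[-\pi,\pi]^d}\frac{\mathrm{d}k}{(2\pi)^d}\,\mu(k)
  \ge\frac\theta2\Bigl(\frac{\theta E}{2d\pi^2}\Bigr)^{d/2}.
\end{equation}

\emph{Upper bound.} We work with the fields
\[
  F(x):=\psi_{\sigma(x)},\qquad g(x):=\max_{|y-x|\le1}\|F(y)-F(x)\|,\qquad
  w(x):=\rho(x)^{2d+1}
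\]
and proceed in four steps.

\smallskip
\emph{(a) Finite clusters.} Consider a cluster with $s<\infty$ vertices and a
real eigenfunction $\varphi$ of $\Delta_{\rN}$ on it, with eigenvalue
$\lambda>0$ and $\max|\varphi|=1$. Since $\varphi$ sums to zero, it changes by
more than $1$ along some self-avoiding open path. This path has fewer than $s$
edges, so $\lambda s\ge\langle\varphi,\Delta_{\rN}\varphi\rangle>1/s$ by the
Cauchy--Schwarz inequality. Consequently $\psi_0=0$ if $\#\Co\le E^{-1/2}$. If
$\Co$ is infinite, then $\psi_0=F(0)$. Markov's inequality and
Lemma~\ref{detour} now give
\begin{equation}\label{stepa}
  n\le\EE\|F(0)\|^2+\PP\bigl(E^{-1/2}<\#\Co<\infty\bigr)
  \le\EE\|F(0)\|^2+C_1E^{d/2}.
\end{equation}

\emph{(b) Increments of $F$.} If $|y-x|\le1$, then $\sigma(x)$ and $\sigma(y)$
are joined in $x+B_{\rho(x)}$ by a self-avoiding path, which has fewer than
$(3\rho(x))^d$ edges. The Cauchy--Schwarz inequality along this path yields
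\[
  \frac{g(x)^2}{w(x)}\le\frac{3^d}{\rho(x)^{d+1}}\sum_{z\in B_{\rho(x)}}h(x+z)
  \le3^d\sum_{z\in\zd}\frac{h(x+z)}{\max\{1,|z|\}^{d+1}} .
\]
The coefficients on the right are deterministic and summable. So
Lemma~\ref{energy} implies
\begin{equation}\label{stepb}
  \EE\bigl[g(0)^2/w(0)\bigr]\le C_2En .
\end{equation}

\emph{(c) $F(0)$ is close to an average.} Let $\xi$ be uniformly distributed on
$[0,1[^d$. The componentwise integer part $\lfloor j\xi\rfloor$ is uniformly
distributed on $Q_j$, and $|\lfloor(j+1)\xi\rfloor-\lfloor j\xi\rfloor|\le1$.
Averaging over $\xi$, we see that
\begin{equation}\label{rays}
  \|M_{j+1}F-M_jF\|\le M_jg\qquad\text{for all }j\in\mathbb{N}.
\end{equation}
Fix $T\in\mathbb{N}$ and define the random side length
\begin{equation}\label{stop}
  L:=\min\Bigl\{\ell\in\mathbb{N}:\sum_{j=1}^{\ell}M_jw\ge T\Bigr\}.
\end{equation}
We have $L\le T$, because $w\ge1$. From $M_1F=F(0)$, \eqref{rays} and the
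Cauchy--Schwarz inequality we infer
\[
  \|F(0)-M_LF\|^2\le\Bigl(\sum_{j<L}M_jg\Bigr)^2
  \le\Bigl(\sum_{j<L}M_jw\Bigr)\sum_{j<L}M_j(g^2/w)
  \le T\sum_{j=1}^{T}M_j(g^2/w).
\]
The right-hand side no longer involves $L$. Thus \eqref{stepb} gives
\begin{equation}\label{stepc}
  \EE\|F(0)-M_LF\|^2\le C_2T^2En .
\end{equation}

\emph{(d) The average is small.} As $\Pi$ is a contraction,
\[
  \|M_LF\|^2\le L^{-2d}\Bigl\|\sum_{x\in Q_L}\delta_{\sigma(x)}\Bigr\|^2
  =L^{-2d}\,\#\{(x,y)\in Q_L\times Q_L:\sigma(x)=\sigma(y)\}.
\]
Each of these pairs satisfies $|x-y|\le2\max\{\rho(x),\rho(y)\}$. Charging it to
a member with the larger radius, we count at most
$2\sum_{x\in Q_L}(5\rho(x))^d\le2\cdot5^d\,T^dM_Tw$ pairs. Hence
\begin{equation}\label{pairs}
  \|M_LF\|^2\le2\cdot5^d\,T^{-d}\,(T/L)^{2d}\,M_Tw .
\end{equation}
It remains to see that $L$ is rarely much smaller than $T$. By \eqref{stop} and
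Jensen's inequality,
\[
  (T/L)^{4d+1}\le\Bigl(\frac1L\sum_{j=1}^{L}M_jw\Bigr)^{4d+1}
  \le\frac1L\sum_{j=1}^{T}M_j(w^{4d+1}).
\]
We multiply by $L/T$ and take expectations. This gives
$\EE[(T/L)^{4d}]\le\EE[w(0)^{4d+1}]$, which is finite by Lemma~\ref{detour}.
Also $\EE[(M_Tw)^2]\le\EE[w(0)^2]<\infty$. The Cauchy--Schwarz inequality
therefore turns \eqref{pairs} into
\begin{equation}\label{stepd}
  \EE\|M_LF\|^2\le C_3T^{-d}.
\end{equation}

\smallskip
Together, \eqref{stepa}, \eqref{stepc} and \eqref{stepd} show that
\[
  n\le C_1E^{d/2}+2C_3T^{-d}+2C_2T^2E\,n\qquad\text{for every }T\in\mathbb{N}.
\]
For small $E$ we may choose $T:=\lfloor(4C_2E)^{-1/2}\rfloor$. The last term is
then at most $n/2$, and the upper bound follows.
\end{proof}

\begin{rem}\label{heat}
By \eqref{lower} and $\chi\Pi\le\Pi$, the bounds of Lemma~\ref{hovelemma} also
hold for
$N_\infty(E):=\EE\langle\delta_0,\chi\one_{[0,E]}(\Delta_{\rN})\delta_0\rangle$.
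Consequently, the mean return probability on $\Cinf$ obeys
\[
  \EE\langle\delta_0,\chi\,\e^{-t\Delta_{\rN}}\delta_0\rangle
  =\int_0^\infty\mathrm{d}E\;t\,\e^{-tE}N_\infty(E)\asymp t^{-d/2}
  \qquad\text{as }t\to\infty .
\]
This is Prop.~4.3 in \cite{MuSt07}.
\end{rem}

We still owe the proof of Lemma~\ref{detour}. It rests on two classical facts,
which we quote as

\begin{prop}\label{input}
Let $p\in\,]p_c,1[$.
\begin{enumerate}
\item \textup{(\cite{GrMa90}; Lemma~7.78 in \cite{Gri99}.)} If $d\ge3$, there
are $K\in\mathbb{N}$ and $\eta\in\,]0,1[$ with the following property. For every
$m\in\mathbb{N}$, any two given vertices of the slab
$S_m:=\{-m,\dots,m\}^{d-1}\times\{0,\dots,K\}$ are joined in $S_m$ with
probability at least $\eta$.
\item \textup{(\cite{Kes80}; Thms.~5.4 and~11.11 in \cite{Gri99}.)} If $d=2$,
then $p_c=1/2$, so the dual edges that cross closed edges form a subcritical
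percolation. There is $c>0$ such that, for every $k\in\mathbb{N}$, a path of
such dual edges leads from a given dual vertex to distance $k$ with probability
at most $\e^{-ck}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Lemma~\ref{detour}]
For $r\in\mathbb{N}$ consider the events
\begin{align*}
  G_r&:=\{B_r\text{ meets }\Cinf\},\\
  H_r&:=\{\text{any two vertices of $B_{3r}$ whose clusters leave $B_{4r}$ are
  joined in $B_{4r}$}\}.
\end{align*}
Suppose both occur. For $|y|\le1$ we then have
$\sigma(y)\in B_{r+2}\subset B_{3r}$, and so $\rho(0)\le4r$. Moreover, a finite
$\Co$ is contained in $B_{4r}$, since otherwise the origin would be joined to
$\sigma(0)$. It therefore suffices to show that $\PP(G_r^{\mathrm{c}})$ and
$\PP(H_r^{\mathrm{c}})$ decay exponentially in $r$.

\emph{The case $d\ge3$.} Let $m\to\infty$ in Proposition~\ref{input}(i), applied
to the origin and $(m,0,\dots,0)$. With probability at least $\eta$, the origin
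thus lies on an infinite open path in $\mathbb{Z}^{d-1}\times\{0,\dots,K\}$. The
cube $B_r$ meets at least $r/(K+1)$ disjoint translates of this slab in the
corresponding translates of the origin. By independence,
$\PP(G_r^{\mathrm{c}})\le(1-\eta)^{r/(K+1)}$.

Next, the shell $R_m:=B_{m+K+1}\setminus B_m$ is the union of $2d$ copies of
$S_{m+K+1}$, any two of which intersect unless they are opposite. Increasing
events are positively correlated by Harris' inequality (Thm.~2.4 in
\cite{Gri99}). So any two given vertices of $R_m$ are joined in $R_m$ with
probability at least $\eta^3$.

Fix $x,y\in B_{3r}$. For $m\ge3r$ let $U_m$ be the event that the clusters of
$x$ and $y$ both leave $B_m$, while $x$ and $y$ are not joined in $B_m$. These
events decrease with $m$. We condition on the edges with an endpoint in $B_m$.
They determine $U_m$ and, on $U_m$, provide open paths from $x$ and $y$ to
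vertices $x',y'\in R_m$. The edges inside $R_m$ are independent of them. If
$x'$ and $y'$ are joined in $R_m$, then $U_{m+K+1}$ fails. Hence
$\PP(U_{m+K+1})\le(1-\eta^3)\,\PP(U_m)$. Iterating and summing over $x$ and $y$,
we arrive at
\[
  \PP(H_r^{\mathrm{c}})\le(6r+1)^{2d}\,(1-\eta^3)^{\lfloor r/(K+1)\rfloor}.
\]

\emph{The case $d=2$.} We use planar duality, see Sect.~11.2 in \cite{Gri99}.
If $G_r$ fails, then $B_r$ is surrounded by a dual circuit that crosses only
closed edges. This circuit visits $(k+\frac12,\frac12)$ for some $k\ge r$ and
reaches distance $k$ from there. By Proposition~\ref{input}(ii),
$\PP(G_r^{\mathrm{c}})\le\sum_{k\ge r}\e^{-ck}$.

Finally, consider the rectangle $[-4r,4r]\times[3r,4r]$ and its three rotations
about the origin by right angles. Suppose each is crossed lengthwise by an open
path. These four paths form a connected subset of $B_{4r}$. Every path that
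starts in $B_{3r}$ and leaves $B_{4r}$ first traverses one of the rectangles in
the short direction, and so meets this subset. Hence $H_r$ occurs. If instead
one rectangle has no open lengthwise crossing, then it is traversed in the short
direction by a dual path that crosses only closed edges and starts at one of
$8r$ dual vertices. Thus $\PP(H_r^{\mathrm{c}})\le32r\,\e^{-cr}$.
\end{proof}

\end{document}
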